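# Metric perturbations in noncommutative gravity beyond the Regge–Wheeler gauge

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the linearized noncommutative (NC) Einstein equation of Herceg, Jurić, Samsarov and Smolić, keeping all of its components and all orders in the deformation parameter. On any analytic vacuum background, the twist either leaves the linearized equation classical or removes both its gauge symmetry and its Bianchi identity. Exact solutions nevertheless exist. Every classical Schwarzschild mode with $\ell\ge2$, axial or polar, is gauge equivalent to the leading term of a convergent family of NC solutions. The same holds locally for Kerr black holes of any spin.

For axial Schwarzschild modes we obtain the exact radial system, which is of fifth order. It has no nonzero solution of nonzero frequency in the Regge–Wheeler gauge. The known NC Regge–Wheeler equations, at first order and at all orders, therefore do not give solutions of the full field equation. The main result is the system that replaces them. At first order it contains the known potential together with a new coupling to a spin-one Regge–Wheeler field.

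## I. Introduction

The ringdown of a black hole is described by linear perturbations of a stationary geometry, and it is now observed with gravitational waves. For the Schwarzschild metric, Regge and Wheeler [1] and Zerilli [2] reduced these perturbations to Schrödinger-type equations. Their reduction uses two properties of general relativity. Gauge invariance removes some components of the perturbation, and the Bianchi identity makes the same number of field equations redundant.

A noncommutative structure of spacetime could leave a trace in the ringdown. Building on twisted differential geometry [3–5], Herceg, Jurić, Samsarov and Smolić [6] proposed an NC vacuum Einstein equation. From it they derived a correction to the Regge–Wheeler potential, at first order in the deformation parameter $a$. Later work treated quasinormal frequencies [7], polar modes [8] and the near-horizon region [9]. The most advanced results are an axial potential to all orders in $a$ [10] and an axial equation for Kerr at first order in both $a$ and the spin [11]. All of these works impose a classical gauge, and the axial ones solve two of the three radial equations.

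There are reasons to examine these steps. Ohl and Schenkel [12] observed that the contracted Bianchi identity acquires extra terms in twisted gravity. Twisted diffeomorphisms are also known not to act as ordinary symmetries [13]. For commutative theories with explicitly broken diffeomorphisms, Bluhm [14] explained that the Bianchi identity becomes an equation for the former gauge modes, so an ansatz omitting those modes may have no solution.

In this work we show that this happens for the equation of [6], and we solve the problem with the missing modes restored. The results go beyond [6, 8, 10, 11] in three ways:

- We construct solutions of all ten field equations, exact in $a$, for both parities on Schwarzschild and locally for any spin on Kerr.
- We prove that the three axial radial equations are independent, contrary to Appendix B of [6], and that they exclude the Regge–Wheeler gauge.
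- We derive the complete axial system, both exactly and in Schrödinger form at first order.

We do not compute quasinormal frequencies.

Section II recalls the NC geometry. Section III treats a general background, and Section IV applies the outcome to Schwarzschild and Kerr. Section V contains the axial system. We conclude in Section VI and give the longer calculations in three appendices.

## II. NC differential geometry and the NC Einstein equation

Let $\mathring g$ be an analytic Ricci-flat metric with a Killing field $K$, and let $X$ commute with $K$. We use coordinates in which both fields have constant components. The twist is

$$\mathcal F=\exp\Big(-\frac{ia}{2}(K\otimes X-X\otimes K)\Big).\tag{1}$$

For the full metric $\hat g=\mathring g+h$, the connection and the field equation of [6] are

$$\hat g_{\alpha\sigma}\star\hat\Gamma^\sigma_{\nu\rho}=\tfrac12\big(\partial_\nu\hat g_{\rho\alpha}+\partial_\rho\hat g_{\nu\alpha}-\partial_\alpha\hat g_{\nu\rho}\big),\tag{2}$$

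$$\hat R_{(\nu\rho)}=0,\qquad \hat R_{\nu\rho}=\partial_\mu\hat\Gamma^\mu_{\nu\rho}-\partial_\nu\hat\Gamma^\mu_{\mu\rho}+\hat\Gamma^\beta_{\nu\rho}\star\hat\Gamma^\mu_{\mu\beta}-\hat\Gamma^\beta_{\mu\rho}\star\hat\Gamma^\mu_{\nu\beta}.\tag{3}$$

As in [6], the perturbation is a complex mode with $\mathcal L_Kh=i\lambda h$. We write

$$\varepsilon=\lambda a .$$

The $\star$-product of a mode with a background quantity is a Bopp shift [10]. The background quantity is translated along $X$ by $+\varepsilon/2$ when it stands on the left, and by $-\varepsilon/2$ when it stands on the right.

Two translated copies of the background therefore occur. We call the left one $g$ and the right one $g_-$. Following the radial shift of [9], we relabel points so that $g$ is independent of $\varepsilon$ and $g_-$ is its translate by $-\varepsilon$. Indices are moved with $g$, whose connection is $\nabla$. A minus sign marks quantities built from $g_-$, and a bar denotes the average over the two copies.

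## III. Linearized noncommutative gravity on a fixed background

### A. The exact operator

The difference of two connections is a tensor, so we may define

$$S^\beta_{\nu\rho}=\frac{\Gamma^\beta_{\nu\rho}-\Gamma^{\beta}_{-\,\nu\rho}}{\varepsilon},\qquad s_\rho=S^\mu_{\mu\rho},\qquad \tau^\beta=g^{\nu\rho}S^\beta_{\nu\rho}.$$

The tensor $S$ is analytic in $\varepsilon$ and equals $\mathcal L_X\Gamma$ at $\varepsilon=0$. Let $C$ be the part of $\hat\Gamma$ linear in $h$. Equation (2) gives

$$C^\sigma_{\nu\rho}=\tfrac12g^{\sigma\alpha}\big(\nabla^-_\nu h_{\rho\alpha}+\nabla^-_\rho h_{\nu\alpha}-\nabla^-_\alpha h_{\nu\rho}\big)=\delta\Gamma^\sigma_{\nu\rho}+\varepsilon\,h^\sigma{}_\beta S^\beta_{\nu\rho},\tag{4}$$

where $\delta\Gamma$ is the classical variation of the connection of $g$. The linear part of (3) is then

$$(E_\varepsilon h)_{\nu\rho}=\partial_\mu C^\mu_{\nu\rho}+\Gamma^{\mu}_{-\,\mu\beta}C^\beta_{\nu\rho}-2\bar\Gamma^\beta_{\mu(\nu}C^\mu_{\rho)\beta}-\nabla_{(\nu}C^\mu_{\rho)\mu}.\tag{5}$$

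Inserting $\Gamma_-=\Gamma-\varepsilon S$ gives $E_\varepsilon=E_0+\varepsilon Q_\varepsilon$. Here $E_0$ is the classical linearized Ricci operator, and $Q_\varepsilon$ is the first-order differential operator

$$(Q_\varepsilon h)_{\nu\rho}=\nabla_\mu\big(h^\mu{}_\beta S^\beta_{\nu\rho}\big)-\nabla_{(\nu}\big(S^\beta_{\rho)\mu}h^\mu{}_\beta\big)-s_\beta C^\beta_{\nu\rho}+S^\beta_{\mu(\nu}C^\mu_{\rho)\beta}.\tag{6}$$

No expansion in $\varepsilon$ has been made.

Let $(\mathcal Bh)_\rho=\nabla^\nu h_{\nu\rho}-\frac12\nabla_\rho h^\nu{}_\nu$. We use four standard identities of a Ricci-flat background:

$$\mathcal BE_0=0,\qquad E_0\mathcal L_\xi g=0,\qquad \mathcal B\mathcal L_\xi g=\Box\xi,\qquad E_0h=\mathcal Ph+\tfrac12\mathcal L_{\mathcal Bh}\,g.\tag{7}$$

The operator $\mathcal P$ is $-\frac12\Box$ plus a curvature term. By the first identity, every solution with $\varepsilon\neq0$ obeys

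$$\mathcal BQ_\varepsilon h=0.\tag{8}$$

This condition has no overall factor of $\varepsilon$, so it survives the commutative limit.

### B. Loss of gauge invariance

On a classical gauge mode, (8) defines the third-order operator $N_\varepsilon\xi=\mathcal BQ_\varepsilon\mathcal L_\xi g$. To find its principal symbol we replace derivatives of $\xi$ by a covector $p$. Then $h_{\mu\nu}\to2p_{(\mu}\xi_{\nu)}$ and $C^\beta_{\nu\rho}\to p_\nu p_\rho\xi^\beta$. The last term of (6) cancels part of the second, which leaves

$$(Q_\varepsilon h)_{\nu\rho}\to\big(p^2\xi_\beta+(p\cdot\xi)p_\beta\big)S^\beta_{\nu\rho}-p_{(\nu}S^\beta_{\rho)\mu}\,p^\mu\xi_\beta-(s\cdot\xi)\,p_\nu p_\rho .$$

The symbol of $\mathcal B$ sends $p_{(\nu}e_{\rho)}$ to $\frac12p^2e_\rho$. Hence the symbol of $N_\varepsilon$ is

$$\big(\mathsf N_\varepsilon(p)\xi\big)_\rho=\Big(\tfrac12p^2\xi_\beta+(p\cdot\xi)p_\beta\Big)S^\beta_{\mu\rho}p^\mu-\tfrac12p_\rho\Big(p^2(\tau+s)\cdot\xi+(p\cdot\xi)(p\cdot\tau)\Big).\tag{9}$$

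**Result 1.** *If $\mathcal L_X\Gamma=0$, then $E_\varepsilon=E_0$. Otherwise there is no linear operator $\mathcal B_1$ or $\mathcal G_1$ such that*

$$(\mathcal B+\varepsilon\mathcal B_1)E_\varepsilon=O(\varepsilon^2)\qquad\text{or}\qquad E_\varepsilon(\mathcal L_\xi g+\varepsilon\mathcal G_1\xi)=O(\varepsilon^2)$$

*holds identically. Thus neither the Bianchi identity nor the gauge symmetry can be deformed to first order.*

If $\mathcal L_X\Gamma=0$, the flow of $X$ preserves $\Gamma$. Then $S=0$, which proves the first claim.

Now suppose that one of the two identities holds. Its order-$\varepsilon$ part, together with (7), gives $N_0=0$, so (9) vanishes. Take $p^2\ne0$ and contract (9) with any $e$ orthogonal to $p$. The choice $\xi=p$ gives $p_\beta S^\beta_{\mu\rho}p^\mu e^\rho=0$. A general $\xi$ then gives $S^\beta_{\mu\rho}p^\mu e^\rho=0$.

For each $\beta$, every non-null vector is therefore an eigenvector of $S^\beta{}_\mu{}^\rho$. It follows that $S^\beta_{\nu\rho}=b^\beta g_{\nu\rho}$ for some vector $b$. Then $\tau=4b$ and $s=b$, and (9) gives $\mathsf N_0(p)p=-3p^2(b\cdot p)\,p$. So $b=0$, that is, $\mathcal L_X\Gamma=0$. ∎

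### C. Existence and uniqueness

We now treat (8) as an equation for the gauge vector. Let $\Sigma=\{r=r_0\}$ be a non-null coordinate hypersurface. As in general relativity, the four constraints

$$\mathcal C_\mu=\Big[(E_\varepsilon h)^r{}_\mu-\tfrac12\delta^r_\mu\,(E_\varepsilon h)^\nu{}_\nu\Big]_\Sigma\tag{10}$$

depend only on the data $(h,\partial_rh)|_\Sigma$, because $Q_\varepsilon$ is of first order.

**Result 2.** *Suppose that $\mathsf N_\varepsilon(dr)$ is invertible on $\Sigma$. Analytic data with $\mathcal C_\mu=0$ determine exactly one analytic $h$ near $\Sigma$ that satisfies $E_\varepsilon h=0$ and (8). If the data are analytic in $\varepsilon$, so is $h$, including at $\varepsilon=0$. At $\varepsilon=0$, the solution is gauge equivalent to any analytic classical solution with the same data.*

The proof adapts the harmonic reduction of Fourès-Bruhat [15]. We write $h=\tilde h+\mathcal L_\xi g$ and consider

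$$\mathcal P\tilde h+\varepsilon Q_\varepsilon(\tilde h+\mathcal L_\xi g)=0,\qquad N_\varepsilon\xi+\mathcal BQ_\varepsilon\tilde h=0.\tag{11}$$

The first equation can be solved for $\partial_r^2\tilde h$. The second can then be solved for $\partial_r^3\xi$. The right-hand sides contain at most two derivatives of $\tilde h$ and three of $\xi$, with fewer $r$-derivatives than the leading terms. Their coefficients are analytic in $\varepsilon$.

By the Cauchy–Kovalevskaya theorem [16], such a system has a unique analytic local solution for given analytic data. Treating $\varepsilon$ as an additional tangential variable shows that the solution is analytic in $\varepsilon$.

On $\Sigma$ we set $\xi=\partial_r\xi=0$ and fix $\partial_r^2\xi$ by $\Box\xi=\mathcal Bh$. This also fixes the data of $\tilde h$, and $\eta=\mathcal B\tilde h$ vanishes on $\Sigma$. By (7) and (11),

$$E_\varepsilon h=\tfrac12\mathcal L_\eta g,\qquad \tfrac12\Box\eta=\varepsilon\,\mathcal BQ_\varepsilon h=0 .$$

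The constraints now read $\frac12g^{rr}\partial_r\eta_\mu=0$ on $\Sigma$. So $\eta$ solves the wave equation with zero data, and $\eta=0$. This proves $E_\varepsilon h=0$.

Conversely, given a solution $h$, solve $\Box\xi=\mathcal Bh$ with zero data. The pair $(h-\mathcal L_\xi g,\xi)$ solves (11) with the data above, which proves uniqueness. At $\varepsilon=0$ the first equation in (11) decouples. All classical solutions with the given data then have the same $\tilde h$, so they are gauge equivalent. ∎

## IV. Schwarzschild and Kerr backgrounds

From now on we use the twist of [6, 11],

$$K=\alpha\partial_t+\beta\partial_\varphi,\qquad X=\partial_r,$$

in Schwarzschild or Boyer–Lindquist coordinates. Modes are proportional to $e^{-i\omega t+im\varphi}$, so $\lambda=\beta m-\alpha\omega$. By uniqueness, the construction of Section III preserves this dependence.

For Schwarzschild we set

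$$R=2M,\quad z=\frac Rr,\quad f=1-z,\quad y=r-\varepsilon,\quad \kappa=\frac{f'}{2f},\quad \gamma=f^2\kappa,\quad L=\ell(\ell+1),\quad\Lambda=L-2 .$$

Quantities with a minus sign are evaluated at $y$. The radial coordinate of [6] is our $r-\varepsilon/2$.

Appendix A shows that $\mathsf N_\varepsilon(dr)$ is invertible for Schwarzschild whenever $r>R$ and $y>R$. For Kerr of any spin it shows that

$$\det\mathsf N_0(dr)=-\frac{3M}{4r^9}\big(1+O(1/r)\big).\tag{12}$$

This determinant is analytic, so it is nonzero on an open dense subset of the exterior. It remains to solve the constraints.

**Schwarzschild.** At fixed $\varepsilon$, the operator (5) commutes with rotations and parity. For each harmonic, (11) is a regular linear system of ordinary differential equations. Result 2 therefore holds on the whole interval on which $\mathsf N_\varepsilon(dr)$ is invertible.

For $\ell\ge2$ there are $6$ axial data with one constraint, and $14$ polar data with three constraints. Let $D_A$ be the derivative on the unit sphere and $h^{\rm TF}_{AB}$ the trace-free angular part of $h$. The constraints can be solved in the following order:

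1. $\mathcal C_r$ fixes the polar amplitude of $h^{\rm TF}_{AB}$. It enters through $D^AD^Bh_{AB}$, with a coefficient proportional to $L\Lambda$.
2. $\mathcal C_t$ fixes the polar amplitude of $\partial_rh_{tA}$. It enters through $D^A\partial_rh_{tA}$, with a coefficient proportional to $L$.
3. $\mathcal C_A$ fixes both amplitudes of $\partial_rh^{\rm TF}_{AB}$. They enter through $D^B\partial_rh_{AB}$, with coefficients proportional to $\Lambda$.

By rotational symmetry, terms with at most one derivative cannot change these coefficients or bring a later unknown into an earlier step. This covers all of $Q_\varepsilon$. The constraints are therefore independent, and their solution is analytic in $\varepsilon$.

**Kerr.** Let $h^{\rm cl}$ be an analytic classical mode near a point off the axis. For $i,j\in\{t,\theta,\varphi\}$ we add $\phi\,g_{ij}+(r-r_0)\pi_{ij}$ to $h^{\rm cl}_{ij}$. We choose $\pi$ so that the only nonzero components of $\pi_{ij}-g_{ij}\pi^l{}_l$ are those with a $\theta$ index, which we call $\Pi_j$. The unknowns $\phi$ and $\Pi_j$ are functions of $\theta$ times the mode factor.

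Up to nonzero factors, the second-derivative terms of $\mathcal C_r$ and $\mathcal C_j$ that involve $h_{ij}$ are

$$\partial^i\partial^jh_{ij}-\partial^i\partial_ih^j{}_j\qquad\text{and}\qquad \partial_r\big(\partial^ih_{ij}-\partial_jh^i{}_i\big).$$

The constraints are thus linear ordinary differential equations that can be solved for $\partial_\theta^2\phi$ and $\partial_\theta\Pi_j$. Their source is $O(\varepsilon)$. The solution with zero initial values is analytic in $\varepsilon$ and vanishes at $\varepsilon=0$.

Combining these facts with Result 2 gives the following.

**Result 3.**

*(a) On Schwarzschild, let $\ell\geq2$ and $\varepsilon\ne0$. The solutions of $E_\varepsilon h=0$ with given $(\omega,\ell,m)$ form a space of dimension $5$ in the axial sector and $11$ in the polar sector. This holds on $r>\max(R,R+\varepsilon)$ for real $\varepsilon$, and on any compact interval in $r>R$ for small complex $\varepsilon$.*

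*(b) On such a compact interval, every classical mode with $\ell\ge2$ is gauge equivalent to the value at $\varepsilon=0$ of a family of exact solutions analytic in $\varepsilon$.*

*(c) On Kerr of any spin, the conclusion of (b) holds for every analytic classical mode near each point of an open dense subset of the exterior.*

## V. The noncommutative Regge–Wheeler system

### A. Exact radial equations

Let $Y_A$ be the axial vector harmonic and $Y_{AB}=D_{(A}Y_{B)}$. The general axial mode is

$$h_{tA}=h_0Y_A,\qquad h_{rA}=h_1Y_A,\qquad h_{AB}=2k\,Y_{AB}.\tag{13}$$

The Regge–Wheeler gauge is $k=0$. A dot denotes multiplication by $-i\omega$. We define

$$F=\dot h_1-h_0',\qquad q=f(h_1-k'),\qquad n=k'-\frac{2k}{y},$$

$$\bar u=\frac1{2r}+\frac1{2y},\qquad \bar w=r-R-\frac\varepsilon2,\qquad c=\frac{y-R}{r^2}-\frac fy .$$

The nonzero components of (5) are $E_tY_A$, $E_rY_A$ and $E_2Y_{AB}$. Appendix B gives

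$$\begin{aligned}E_t={}&\tfrac12(fF)'+\tfrac12\Big(\frac2y-\bar u-\bar\kappa\Big)fF-\frac{\bar\gamma}{f}\Big(\frac F2+\frac{h_0}{y}\Big)+\frac{Lh_0-\Lambda\dot k}{2r^2}\\&+\frac{\bar w}{r^2}\Big(\dot h_1-\frac F2-\kappa_-h_0\Big)-\frac c2\dot h_1,\end{aligned}\tag{14}$$

$$\begin{aligned}E_r={}&\frac1f\Big(\frac{\dot F}2+\frac{\dot h_0}y\Big)-\Big(\frac{fh_1}y\Big)'-\Big(\frac2y-\bar u+\bar\kappa\Big)\frac{fh_1}y+\frac{Lh_1-\Lambda n}{2r^2}\\&+\frac{\bar w}{r^2}(h_1'+\kappa_-h_1)-\frac{\bar u(y-R)}{r^2}h_1-\tfrac12(ch_1)'+\frac crh_1,\end{aligned}\tag{15}$$

$$E_2=-\frac{\dot h_0-\ddot k}{f}+q'+\frac{\varepsilon q}{ry}+\frac{2(k+\bar wn)}{r^2}-ch_1 .\tag{16}$$

The coefficient of $h_1'$ in $E_r$ is $-\varepsilon f/(2ry)$. For $\varepsilon\neq0$ the three equations therefore determine $F'$, $h_1'$ and $q'$. With the definitions of $F$ and $q$, they form a first-order system for the five functions $(h_0,F,h_1,k,q)$. This agrees with Result 3(a).

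For $k=0$, the first-order expansions of (14)–(16) are proportional to $\hat M_1,\hat M_2,\hat M_3$ of [6]. Equation (16) with $k=0$ is Eq. (21) of [10] for $X=\partial_r$.

### B. The Regge–Wheeler gauge is excluded

Introduce the classically gauge-invariant quantities

$$G=F+\frac{2h_0}r,\qquad H=h_0-\dot k,\qquad \chi=f\Big(h_1-k'+\frac{2k}r\Big).$$

They obey $G=\dot\chi/f-r^2(H/r^2)'$. Separating off the classical parts of (14)–(16) gives

$$\begin{aligned}2r^2E_t&=f(r^2G)'+\Lambda H+\varepsilon T,\\ 2r^2fE_r&=r^2\dot G+\Lambda\chi+\varepsilon U,\\ E_2&=\chi'-\dot H/f+\varepsilon Z.\end{aligned}\tag{17}$$

The remainders have the exact form

$$\begin{aligned}T&=\frac ryf\dot h_1+t_1F+t_0h_0,\\ U&=\frac ry\big(2\dot h_0-f^2h_1'\big)+t_2h_1+\frac{2\Lambda fk}{ry},\\ Z&=\frac{q+fh_1}{ry}+\frac{h_1-n}{r^2}-\frac{4fk}{r^2y}.\end{aligned}\tag{18}$$

The coefficients $t_i$ are read off from (14) and (15). At $\varepsilon=0$ they are

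$$t_1=2-\tfrac52z,\qquad t_0=-\frac{7z}{2r},\qquad t_2=-\frac fr\Big(8-\tfrac92z\Big).\tag{19}$$

In general they are homogeneous rational functions of $(r,R,\varepsilon)$, whose denominators are products of $r$, $y$, $r-R$ and $y-R$. For every fixed $\varepsilon$ it follows that

$$t_1=2+O(r^{-1}),\qquad t_0=O(r^{-2}),\qquad t_2=-8/r+O(r^{-2}).\tag{20}$$

The classical terms of (17) cancel in the combination

$$-\frac{2r^2}f\dot E_t+(2r^2fE_r)'-\Lambda E_2=\varepsilon\,\mathcal I,\qquad \mathcal I=-\frac{\dot T}f+U'-\Lambda Z .\tag{21}$$

The condition $\mathcal I=0$ is the axial part of (8). For a classical solution with $k=0$, Appendix C gives

$$\mathcal I\big|_{\varepsilon=0}=-\frac{2f}r\chi'+\Big(8-11z-\frac{3\Lambda z}{2f}\Big)\frac{\chi}{r^2}.\tag{22}$$

**Result 4.** *Let $\ell\ge2$ and $\omega\ne0$. For every complex $\varepsilon\ne0$, the only solution of $E_t=E_r=E_2=0$ with $k=0$ is $h=0$. Likewise, if $h^{(0)}+\varepsilon h^{(1)}$ solves these equations up to $O(\varepsilon^2)$ and $k^{(0)}=0$, then $h^{(0)}=0$.*

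To prove this, set $k=0$. Let $O_j$ denote a combination of $\chi$ and $\chi'$ with rational coefficients that are $O(r^{-j})$ at infinity. The equations $E_2=0$ and $E_r=0$ give

$$\dot h_0=f\chi'+O(r^{-2})\chi,\qquad \dot F=-\frac2r\chi'+O_2,\qquad \chi''=-\omega^2\chi+O_1 .\tag{23}$$

By the last relation, the derivative of an $O_j$ term is again $O_j$. From (18) and (20) we have $U=(r/y)\dot h_0-8\chi/r+O_2$. Using $\dot F=\ddot h_1-\dot h_0'$, we obtain

$$\mathcal I=-\Big(\frac ry+\frac{t_1}f\Big)\dot F-\frac8r\chi'+O_2=-\frac2r\chi'+O_2 .$$

The condition $\mathcal I=0$ thus says that $\chi'=\rho\chi$, where $\rho$ is rational and $O(1/r)$. Substitution into (23) gives $\big(\omega^2+O(1/r)\big)\chi=0$. The prefactor is a nonzero rational function, so $\chi$ vanishes on any interval on which the solution is defined. Hence $h_1=h_0=0$.

In the second statement, $h^{(0)}$ is a classical solution, and (21) forces it to satisfy $\mathcal I|_{\varepsilon=0}=0$. The same argument applies with $\varepsilon=0$. ∎

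The master equations of [6] and [10] express $E_r=E_2=0$ with $k=0$. By (21), their solutions leave the residual

$$E_t=-\frac{i\varepsilon f}{2\omega r^2}\,\mathcal I .$$

By Result 4 this residual is nonzero, and it is of the same order as the NC correction itself. The equation of [11] reduces to that of [6] at zero spin, so it has the same obstruction.

Appendix B of [6] infers that the three equations are dependent from the vanishing of a $6\times6$ determinant. However, the first four rows of that matrix are already dependent by the classical Bianchi identity. The determinant therefore vanishes whatever the last row is, and only the last row contains the NC terms. On a classical solution, that row evaluates to $-\mathcal I/(2f)$ with $\mathcal I$ given by (22). This also provides an independent check of (22).

### C. The complete system in Schrödinger form

Let $\omega\ne0$ and $\zeta=k/r^2$. For $\varepsilon\neq0$, (21) shows that the field equations are equivalent to $E_2=E_r=\mathcal I=0$. These can be solved in turn for $\chi'$, $H'$ and $\zeta'''$, the coefficient of $\zeta'''$ in $\mathcal I$ being $-f^2r^3/y$. This gives an exact first-order system for $(\chi,H,\zeta,\zeta',\zeta'')$ that is regular at $\varepsilon=0$.

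To expand it, we use $dr/dr_*=f$ and define $W$ by

$$\chi+2\varepsilon f\zeta=r\Big[1+\frac\varepsilon2\Big(\frac1r-\frac{\ln f}R\Big)\Big]W .\tag{24}$$

For $k=0$ this is the master variable of [6] to first order. The calculation in Appendix C leads to the main result.

**Result 5.** *Let $\ell\geq2$ and $\omega\ne0$. Every family of exact axial solutions that is analytic at $\varepsilon=0$ obeys*

$$\frac{d^2W}{dr_*^2}+(\omega^2-V)W=-\frac{\varepsilon f}{r^5}\Big[\Big(6-\tfrac{13}2z\Big)r\frac{dk}{dr_*}+\big(6-15z+7z^2\big)k\Big]+O(\varepsilon^2),\tag{25}$$

*where*

$$V=f\Big(\frac{L}{r^2}-\frac{3R}{r^3}-\frac{2\varepsilon R}{r^4}\Big).\tag{26}$$

*The function $k$ is needed only at zeroth order. There it satisfies, with an auxiliary function $v$,*

$$\frac{d^2k}{dr_*^2}+\Big(\omega^2-\frac{fL}{r^2}\Big)k=f\,(v-2W),\tag{27}$$

$$\frac{dv}{dr_*}+\Big(6-\tfrac52z\Big)\frac vr=(18-14z)\Big[\frac Wr+\frac{d}{dr_*}\Big(\frac k{r^2}\Big)\Big]-\frac{3\Lambda z}2\Big[\frac W{fr}+\frac k{r^3}\Big].\tag{28}$$

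*Conversely, every solution of (25)–(28), to the stated orders, comes from such an exact family.*

The converse holds because the five initial values of the regular exact system may be chosen as arbitrary analytic functions of $\varepsilon$.

Returning to the radial coordinate of [6] by $r\to r+\lambda a/2$, the potential (26) becomes, to first order,

$$\frac{(r-R)(Lr-3R)}{r^4}+\lambda a\,\frac{L(3R-2r)r+R(5r-8R)}{2r^5}.$$

This is the potential of [6]. The right-hand side of (25) is new and has the same order in $a$. It couples $W$ to the field $k$, which propagates in the spin-one Regge–Wheeler potential $fL/r^2$. By Result 4, $k$ cannot vanish at zeroth order unless $W$ does.

## VI. Concluding remarks and discussion

We have constructed exact solutions of the complete linearized NC Einstein equation. They cover both parities on Schwarzschild and, locally, Kerr of any spin. The twist turns the classical gauge vector into a dynamical field with a third-order equation. In the axial sector this leads to the exact system (14)–(16) and to its first-order form (25)–(28).

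The failure of the Regge–Wheeler gauge is not special to the choices made in [6]. Appendix C shows that it persists for the opposite ordering in (2). It also persists, apart from exceptional modes, for all the radial twists $X=A(r)\partial_r$ of [10].

Several questions remain open. The axial frequencies in [7, 8, 11] are those of a truncated equation, and we have not determined how the complete system changes them. That calculation requires boundary conditions for $k$ and $v$. For polar modes, Result 1 shows that the Zerilli gauge cannot be justified by a symmetry, but we have not reduced the eleventh-order polar system to master form. The violation of isospectrality reported in [8] should be re-examined with both complete systems. Finally, Result 2 concerns analytic data and says nothing about stability under time evolution.

## Appendix A: Invertibility of the radial symbol

For Schwarzschild, put $\kappa_\varepsilon=(\kappa-\kappa_-)/\varepsilon$ and $\gamma_\varepsilon=(\gamma-\gamma_-)/\varepsilon$. Explicitly,

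$$\kappa_\varepsilon=-\frac{zf_-+z_-}{2ryff_-},\qquad \gamma_\varepsilon=\frac{z^2+zz_-+z_-^2-z-z_-}{2ry}.$$

With $\Omega_{AB}$ the metric of the unit sphere, the nonzero components of $S$ are

$$S^t_{tr}=-S^r_{rr}=\kappa_\varepsilon,\qquad S^r_{tt}=\gamma_\varepsilon,\qquad S^r_{AB}=-\Omega_{AB},\qquad S^A_{rB}=-\frac{\delta^A_B}{ry}.$$

Thus $s_r=-2/(ry)$ and $\tau^r=-\gamma_\varepsilon/f-f\kappa_\varepsilon-2/r^2$. For $p=dr$, the symbol (9) is diagonal:

$$\mathsf N_t=\tfrac12f^2\kappa_\varepsilon,\qquad \mathsf N_\theta=\mathsf N_\varphi=-\frac{f^2}{2ry},\qquad \mathsf N_r=-\tfrac12f^2\kappa_\varepsilon+\gamma_\varepsilon+\frac{2f}{r^2}+\frac{f^2}{ry}.$$

For $r,y>R$ the first three entries are negative. The last is positive, because

$$2ry\,\mathsf N_r=\frac{fz_-}{2f_-}+f\Big(\frac{4y}r-\frac z2\Big)+\big(z_-^2-fz_-+2f^2\big)$$

is a sum of three positive terms. By continuity, invertibility also holds on compact intervals for small complex $\varepsilon$.

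For Kerr, let $j$ be the angular momentum per unit mass. By scaling,

$$\det\mathsf N_0(dr)=r^{-8}\,d(M/r,\,j/r,\,\theta),$$

with $d$ analytic near $M=j=0$. At $M=0$ the form $dt$ is parallel for every $j$. Then $S^t_{\mu\nu}=0$ and $s^t=0$, so $dt$ lies in the kernel of (9). Hence $d=(M/r)\,d_1$ with $d_1$ analytic.

The Schwarzschild entries behave at large $r$ as $\mathsf N_t\simeq-M/r^3$, $\mathsf N_r\simeq3/r^2$ and $\mathsf N_\theta=\mathsf N_\varphi\simeq-1/(2r^2)$. Therefore $d_1(0,0,\theta)=-3/4$, which proves (12).

## Appendix B: Axial components of the NC Ricci tensor

We use the $2+2$ decomposition of [17], with $i,j,l\in\{t,r\}$ in this appendix. Write $\Gamma^A_{iB}=u_i\delta^A_B$ and $\Gamma^i_{AB}=-w^i\Omega_{AB}$. Indices of harmonics are raised with $\Omega$. Equations (4) and (13) give

$$\begin{aligned}C^j_{iB}&=P^j_i\,Y_B,&P^j_i&=g^{jl}\big(\partial_{[i}h_{l]}-u^-_ih_l\big),\\ C^i_{AB}&=q^i\,Y_{AB},&q^i&=g^{ij}(h_j-\partial_jk),\\ C^A_{ij}&=r^{-2}\,\nabla^-_{(i}h_{j)}\,Y^A,\\ C^A_{iB}&=r^{-2}\,\Omega^{AC}\big(h_iD_{[B}Y_{C]}+n_iY_{BC}\big),&n_i&=\partial_ik-2u^-_ik,\\ C^C_{AB}&=r^{-2}\big(w_-^ih_i\,\Omega_{AB}Y^C+k\,Y^C{}_{AB}\big),&Y^C{}_{AB}&=2D_{(A}Y_{B)}{}^C-D^CY_{AB}.\end{aligned}$$

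The harmonics satisfy $D^AY_A=0$, $Y^A{}_{AB}=0$ and

$$D^AD_{[B}Y_{A]}=\tfrac L2Y_B,\qquad D^AY_{AB}=-\tfrac\Lambda2Y_B,\qquad D_CY^C{}_{AB}=2Y_{AB}.$$

The last identity is the variation of $R_{AB}=\Omega_{AB}$ under the flow of $Y^A$.

The traces are $C^\mu_{\mu i}=0$ and $C^\mu_{\mu B}=\Theta Y_B$, where $\Theta=P^i_i+w_-^ih_i/r^2$. Substituting into (5) gives

$$\begin{aligned}E_i={}&\partial_jP^j_i+\big(\Gamma^{l}_{-\,lj}+2u_j^--\bar u_j\big)P^j_i-\bar\Gamma^l_{ji}P^j_l+\frac{Lh_i-\Lambda n_i}{2r^2}\\&+\frac{\bar w^j\nabla^-_{(i}h_{j)}-\bar u_i\,w_-^jh_j}{r^2}-\tfrac12\partial_i\Theta+u_i\Theta,\\ E_2={}&\nabla^-_iq^i+(u_i^--u_i)q^i+\frac{2(k+\bar w^in_i)}{r^2}-\Theta .\end{aligned}\tag{B1}$$

For Schwarzschild, $\Gamma^t_{tr}=-\Gamma^r_{rr}=\kappa$, $\Gamma^r_{tt}=\gamma$, $u_r=1/r$ and $w^r=r-R$. For $X=\partial_r$ this gives $\Theta=ch_1$ and

$$P^t_t=0,\qquad P^r_t=\frac{fF}2,\qquad P^t_r=\frac1f\Big(\frac F2+\frac{h_0}y\Big),\qquad P^r_r=-\frac{fh_1}y,$$

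$$\nabla^-_{(t}h_{r)}=\dot h_1-\frac F2-\kappa_-h_0,\qquad \nabla^-_rh_r=h_1'+\kappa_-h_1 .$$

With these values, (B1) becomes (14)–(16).

## Appendix C: Schrödinger form and the integrability condition

### 1. Derivation of (22) and (25)–(28)

Eliminating $\dot H$ from the last two equations of (17) gives

$$\mathcal D\chi+\varepsilon J=0,\qquad \mathcal D\chi=\frac{\ddot\chi}f-r^2\Big(\frac{f\chi'}{r^2}\Big)'+\frac{\Lambda\chi}{r^2},\qquad J=\frac U{r^2}-r^2\Big(\frac{fZ}{r^2}\Big)'.\tag{C1}$$

We need $T$, $U$ and $Z$ only at zeroth order. There we may use

$$h_1=\frac\chi f+r^2\zeta',\qquad \dot h_0=f\chi'+r^2\ddot\zeta,\qquad \dot F=-\frac{\Lambda\chi}{r^2}-\frac{2\dot h_0}r.$$

Equations (18) and (19) then give

$$\begin{aligned}\dot T&=\ddot\chi-\Big(2-\tfrac52z\Big)\frac{\Lambda\chi}{r^2}-\Big(4-\tfrac32z\Big)\Big(\frac{f\chi'}r+r\ddot\zeta\Big)+fr^2\ddot\zeta',\\ U&=f\chi'-\Big(8-\tfrac{11}2z\Big)\frac\chi r+2r^2\ddot\zeta-f^2r^2\zeta''-f\Big(10-\tfrac{13}2z\Big)r\zeta'+2\Lambda f\zeta,\\ Z&=\frac{3-2z}{fr^2}\chi+f\zeta'-\frac{6f}r\zeta .\end{aligned}\tag{C2}$$

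Define

$$v=\frac{2\chi}r-\frac{r^2\ddot\zeta}f+\frac{(r^4f\zeta')'}{r^2}-\Lambda\zeta .$$

With $k=r^2\zeta$ and $\chi=rW$, this definition is (27). Inserting (C2) into $\mathcal I$ and using $\mathcal D\chi=0$, we find

$$\mathcal I=-fv'-\Big(6-\tfrac52z\Big)\frac vr+(18-14z)\Big(\frac\chi{r^2}+f\zeta'\Big)-\frac{3\Lambda z}2\Big(\frac\chi{fr^2}+\frac\zeta r\Big).$$

Setting $\mathcal I=0$ gives (28). Setting $\zeta=0$ gives (22).

Next, (C2) gives $J=J_\chi+J_\zeta$, where

$$J_\chi=\frac{z-2}{r^2}\chi'+\Big(4-\tfrac92z\Big)\frac\chi{r^3},$$

$$J_\zeta=2\ddot\zeta-2f^2\zeta''-\frac fr\Big(2+\tfrac72z\Big)\zeta'+\frac f{r^2}(2\Lambda+30z-18)\zeta .$$

The shift by $2\varepsilon f\zeta$ in (24) removes the second derivatives of $\zeta$, because

$$\begin{aligned}J_\zeta-2\mathcal D(f\zeta)&=-\frac fr\Big(6-\tfrac{13}2z\Big)\zeta'-\big(18-40z+20z^2\big)\frac\zeta{r^2}\\&=-\frac1{r^4}\Big[\Big(6-\tfrac{13}2z\Big)rfk'+\big(6-15z+7z^2\big)k\Big].\end{aligned}$$

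Put $\chi+2\varepsilon f\zeta=r\psi$ and multiply (C1) by $f/r$. The terms in $\psi$ are

$$-\frac{d^2\psi}{dr_*^2}+\Big(\frac{f(L-3z)}{r^2}-\omega^2\Big)\psi+\varepsilon\Big[\frac{z-2}{r^2}\frac{d\psi}{dr_*}+\frac f{r^3}\Big(2-\tfrac72z\Big)\psi\Big].$$

The factor in square brackets in (24) removes the first derivative and adds $-\varepsilon f(4-3z)/(2r^3)$ to the potential. The total correction to the potential is $-2\varepsilon fz/r^3$. This proves (25) and (26).

### 2. The opposite ordering

Suppose that the metric stands to the right of $\hat\Gamma$ in (2). Then $hS$ is replaced by $(\mathcal L_Xg)\,\delta\Gamma$ in (4) and (6), at the order considered. The two versions of $Q_0h$ add up to

$$-\delta^2R_{\nu\rho}[h,\mathcal L_Xg]-s_\beta\,\delta\Gamma^\beta_{\nu\rho}+\delta\Gamma^\mu_{\mu\beta}S^\beta_{\nu\rho},$$

where $\delta^2R$ is the classical second variation of the Ricci tensor.

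On classical solutions, $\mathcal B$ annihilates the first term by the second-order Bianchi identity. The last term vanishes for axial modes. For $k=0$, the tensor $s_\beta\delta\Gamma^\beta$ has $(T,U,Z)=(-2fF,\ 4f\chi/r,\ -2\chi/r^2)$, for which $\mathcal I=4(2z-1)\chi/r^2$. The obstruction for the opposite ordering is therefore

$$\mathcal I^{\rm opp}=\frac{2f}r\chi'-\Big(4-3z-\frac{3\Lambda z}{2f}\Big)\frac\chi{r^2}.$$

As in the proof of Result 4, its vanishing forces $\chi=0$.

### 3. General radial twists

Let $X=A(r)\partial_r$ with $A\not\equiv0$. Passing from $g$ to $g_-$ changes $u_r$, $w^r$, $\Gamma^t_{tr}$, $\Gamma^r_{tt}$ and $\Gamma^l_{lr}$ at first order by $\varepsilon$ times

$$u_1=-(A/r)',\qquad w_1=frA'-A,\qquad -(A\kappa)',\qquad A'\gamma-A\gamma',\qquad -A'',$$

respectively. For $k=0$, (B1) gives

$$T=r^2fu_1\dot h_1+t_1F+t_0h_0,\qquad U=r^2u_1(2\dot h_0-f^2h_1')+t_2h_1,\qquad Z=\Big(2u_1-A''-\frac{w_1}{fr^2}\Big)\chi .$$

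The new coefficients $t_i$ are independent of $\ell$ and $\omega$, and

$$t_1=r^2f\Big(\tfrac32u_1-A''+\tfrac12(A\kappa)'\Big)-\frac{r^2}{2f}(A'\gamma-A\gamma')-\frac{w_1}2 .$$

On a classical solution, $\ell$ and $\omega$ can enter the coefficients of $\mathcal I$ only through $-(r^2u_1+t_1/f)\dot F-\Lambda Z$. Here $\dot F=-\Lambda\chi/r^2-2f\chi'/r$. Using $\kappa'+\gamma'/f^2=-2z/(fr^2)$, we obtain

$$\mathcal I=b_1(r)\,\chi'+\Big(b_0(r)-\frac{3\Lambda Az}{2fr^2}\Big)\chi,$$

with $b_0$ and $b_1$ independent of $\ell$ and $\omega$.

If $b_1\not\equiv0$, the condition $\mathcal I=0$ fixes $\chi'/\chi$ on an interval, independently of $\omega$. The equation $\mathcal D\chi=0$ then allows at most one value of $\omega^2$ for each $\ell$. If $b_1\equiv0$, a nonzero solution is possible for at most one $\ell$.

## References

[1] T. Regge and J. A. Wheeler, Phys. Rev. **108** (1957) 1063.

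[2] F. J. Zerilli, Phys. Rev. Lett. **24** (1970) 737.

[3] P. Aschieri, C. Blohmann, M. Dimitrijević, F. Meyer, P. Schupp and J. Wess, Class. Quant. Grav. **22** (2005) 3511, hep-th/0504183.

[4] P. Aschieri, M. Dimitrijević, F. Meyer and J. Wess, Class. Quant. Grav. **23** (2006) 1883, hep-th/0510059.

[5] P. Aschieri and L. Castellani, J. Geom. Phys. **60** (2010) 375, arXiv:0906.2774.

[6] N. Herceg, T. Jurić, A. Samsarov and I. Smolić, *Metric perturbations in noncommutative gravity*, JHEP **06** (2024) 130, arXiv:2310.06038.

[7] N. Herceg, T. Jurić, A. Samsarov, I. Smolić and K. S. Gupta, *Gravitational probe of quantum spacetime*, Phys. Lett. B **854** (2024) 138716, arXiv:2310.06018.

[8] N. Herceg, T. Jurić, A. Naveena Kumara, A. Samsarov and I. Smolić, *Noncommutative quasinormal modes of Schwarzschild black hole*, arXiv:2409.01402.

[9] N. Herceg et al., *Near-horizon aspects of black holes in quantum spacetime*, arXiv:2410.00088.

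[10] N. Herceg, T. Jurić, A. Naveena Kumara, A. Samsarov and I. Smolić, *Noncommutative Regge-Wheeler potential: some nonperturbative results*, arXiv:2510.08125.

[11] N. Herceg, T. Jurić, A. Naveena Kumara, A. Samsarov, I. Smolić and K. S. Gupta, *Imprints of quantum space in the ringdown phase of Kerr black holes*, arXiv:2611.30391.

[12] T. Ohl and A. Schenkel, *Cosmological and black hole spacetimes in twisted noncommutative gravity*, arXiv:0906.2730.

[13] L. Álvarez-Gaumé, F. Meyer and M. A. Vázquez-Mozo, *Comments on noncommutative gravity*, hep-th/0605113; R. J. Szabo, *Symmetries and renormalization of noncommutative field theory*, hep-th/0701224.

[14] R. Bluhm, *Explicit versus spontaneous diffeomorphism breaking in gravity*, arXiv:1401.4515.

[15] Y. Fourès-Bruhat, Acta Math. **88** (1952) 141.

[16] I. G. Petrovsky, *Lectures on Partial Differential Equations* (Interscience, 1954), Chapter I.

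[17] K. Martel and E. Poisson, Phys. Rev. D **71** (2005) 104003, gr-qc/0502028.
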